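\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue,urlcolor=cyan]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\nd}{\textup{nd}}
\newcommand{\image}{\textup{i}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddbar}{\image\partial\dbar}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}

\begin{document}

\title[Logarithmic Bogomolov--Sommese vanishing via envelopes]{A simple proof of the logarithmic Bogomolov--Sommese vanishing theorem on compact K\"ahler manifolds}
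\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Li, Meng, Pang, Qing and Zhou that a pseudo-effective invertible subsheaf of $\Omega^p_X(\log D)$ on a compact K\"ahler manifold has numerical dimension at most $p$. It rests on one plurisubharmonic envelope and one integration by parts, and uses neither resolution of singularities nor any version of the Calabi--Yau theorem.
\end{abstract}

\maketitle

\section{Introduction}

A line bundle that maps nontrivially to $\Omega_X^p(\log D)$ cannot be positive in more than $p$ directions. In the first form of this principle, positivity is measured by the Kodaira--Iitaka dimension $\kappa$.

\begin{theorem}[\cite{Bog78,SS85}]\label{Theorem:BS}
If $D$ is a reduced simple normal crossing divisor on a projective manifold $X$, then $H^0(X,\Omega^p_X(\log D)\otimes L^{-1})=0$ for all line bundles $L$ and all $p<\kappa(L)$.
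\end{theorem}

When $D=0$, one may take $X$ K\"ahler and replace $\kappa(L)$ by the numerical dimension $\nd(L)\geq\kappa(L)$. This is due to Mourougane \cite{Mou98} for nef $L$ and to Boucksom in general; Wu \cite{Wu20} found another proof.

\begin{theorem}[\cite{Bou02}]\label{Theorem:Boucksom}
A pseudo-effective line bundle $L$ on a compact K\"ahler manifold $X$ satisfies $H^0(X,\Omega^p_X\otimes L^{-1})=0$ for all $p<\nd(L)$.
\end{theorem}

Li, Meng, Pang, Qing and Zhou recently obtained the common generalization of these two results. Our purpose is to prove it more simply.

\begin{theorem}[{\cite[Theorem~1.3]{LMPQZ26}}]\label{Main Theorem}
Let $D$ be a reduced simple normal crossing divisor on a compact K\"ahler manifold $X$. If $L$ is a pseudo-effective line bundle on $X$ and $p<\nd(L)$, then
\[
H^0(X,\Omega^p_X(\log D)\otimes L^{-1})=0.
\]
\end{theorem}

The proofs of Theorem~\ref{Theorem:Boucksom} just quoted all depend on the Calabi--Yau theorem. For projective $X$, Theorem~\ref{Main Theorem} reduces to Theorem~\ref{Theorem:BS} by taking hyperplane sections \cite[Section~3]{LMPQZ26}. In the K\"ahler case the only proof we know is the original one. It constructs K\"ahler classes on a family of log resolutions, and on each of these it solves a family of degenerate Monge--Amp\`ere equations with uniform $L^\infty$ bounds. It then applies the Bochner--Kodaira--Nakano identity for a family of complete metrics and estimates the curvature eigenvalues by H\"older's inequality.

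We work on $X$ itself. Let $n=\dim X$, let $\omega$ be a K\"ahler form, and let $u\neq0$ be a twisted logarithmic $p$-form. Consider the singular metrics on $L$ with curvature at least $-3\varepsilon\omega$ for which $|u|\leq1$, forms being measured with a Poincar\'e metric on $X\setminus D$. Take the smallest one. If $T-3\varepsilon\omega$ is its curvature and $S$ is the $(p,p)$-form $\image^{p^2}u\wedge\overline u$ computed with it, then, integrating over a Zariski open set,
\begin{equation}\label{Formula:chain}
\varepsilon^{n-\nd(L)}\lesssim\int T^n\lesssim\int S\wedge T^{n-p}\leq\int S\wedge(3\varepsilon\omega)^{n-p}\lesssim\varepsilon^{n-p}.
\end{equation}
The first inequality comes from the definition of $\nd(L)$. The second holds because $T^n$ is carried by the set $\{|u|=1\}$, where the maximum principle bounds $T$. The third is Stokes' formula, and the fourth follows from $|u|\leq1$. Letting $\varepsilon\to0$ gives $\nd(L)\leq p$.

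Apart from local Bedford--Taylor theory, we quote Demailly's regularization theorem and the basic properties of non-pluripolar masses and of the Poincar\'e metric. These three tools also appear in \cite{LMPQZ26}, although we use in addition the classical fact that the Poincar\'e metric has bounded curvature.

Several ideas come from earlier work. Playing a mass of order $\varepsilon^{n-\nd(L)}$ against a curvature loss of order $\varepsilon$ is the scheme of \cite{Mou98,Bou02,Wu20}. From \cite{LMPQZ26} we take the ideas of adapting the metric to $u$ and of absorbing the poles by a small multiple of $D$. Lemma~\ref{Lemma:Stokes} is Demailly's computation in \cite{Dem02}, with a current in place of a power of $\omega$. Lemma~\ref{Lemma:Contact} is a local variant of results of Berman \cite{Ber09} and Di Nezza--Trapani \cite{DT21}. We prove both lemmas in full. For other uses of envelopes in place of PDE methods, see Guedj--Lu \cite{GL25}; a pointwise comparison akin to \eqref{Formula:pointwise} below is used by Popovici \cite{Pop16}. What we add is the choice of the envelope and the resulting chain \eqref{Formula:chain}.

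Section~\ref{Section:Preliminaries} contains the quoted results and the two lemmas. Theorem~\ref{Main Theorem} is proved in Section~\ref{Section:Proof}. Section~\ref{Section:Applications} records the quantitative estimate that the proof yields.

\section{Preliminaries}\label{Section:Preliminaries}

Throughout, $(X,\omega)$ is a connected compact K\"ahler manifold of dimension $n$. For a smooth real closed $(1,1)$-form $\alpha$, an $\alpha$-psh function is a quasi-plurisubharmonic (quasi-psh) function $\phi$ with $\alpha+\ddbar\phi\geq0$.

\subsection{Logarithmic differential forms and the Poincar\'e metric}

Let $D=\sum D_j$ be a reduced simple normal crossing divisor and put $Y=X\setminus D$. Let $s_j$ be a section of $\mathcal O_X(D_j)$ with divisor $D_j$. We choose smooth metrics on these bundles, multiply them by a sufficiently small constant, and write $|s|=\prod|s_j|$. Then
\[
\omega_P:=2\omega-\sum_j\ddbar\log(-\log|s_j|^2)
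\]
is a closed positive current on $X$. On $Y$ it is a K\"ahler form of finite volume and \emph{bounded curvature}, and $\omega_P\geq\omega$. In coordinates where $D=\{z_1\cdots z_t=0\}$, it is uniformly equivalent to
\[
\sum_{j\leq t}\frac{\image\,dz_j\wedge d\overline z_j}{|z_j|^2(\log|z_j|^2)^2}+\sum_{j>t}\image\,dz_j\wedge d\overline z_j .
\]
For these facts see \cite{Kob84} and \cite[Sections~1.1 and~1.2]{Auv17}.

The sheaf $\Omega^p_X(\log D)$ is locally generated by wedge products of the forms $dz_j/z_j$ ($j\leq t$) and $dz_j$ ($j>t$). Their $\omega_P$-norms grow at most logarithmically. So if $u$ is a section of $\Omega^p_X(\log D)$ on $X$ with values in a line bundle carrying a smooth metric, then
\begin{equation}\label{Formula:growth}
\sup_Y|s|^{2\tau}|u|^2_{\omega_P}<+\infty\quad\text{for every }\tau>0.
\end{equation}

\subsection{Products of positive currents}

For locally bounded psh functions $v_1,\ldots,v_m$, the Bedford--Taylor product $\ddbar v_1\wedge\cdots\wedge\ddbar v_m$ is a closed strongly positive current, symmetric and additive in the $v_j$. Its coefficients are measures, so it can be multiplied by forms with locally bounded Borel coefficients. In particular, its product with $\image^{(n-m)^2}a\wedge\overline a$ is a positive measure for every such form $a$ of type $(n-m,0)$.

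\begin{theorem}[\cite{BT82,BT87}]\label{Theorem:BT}
For locally bounded psh functions on an open set $W\subset\CC^n$, the following hold.
\begin{enumerate}
\item The currents $v_0\,\ddbar v_1\wedge\cdots\wedge\ddbar v_m$ converge weakly when the $v_j$ decrease to locally bounded limits, and the limit is the corresponding product.
\item If $g$ is quasi-psh, the restriction of $\ddbar v_1\wedge\cdots\wedge\ddbar v_m$ to the set $\{g>0\}$ depends only on the values of the $v_j$ on that set.
\item Given $v$ and a ball $B\Subset W$, there is a psh function $\widetilde v\geq v$ on $W$ with $\widetilde v=v$ outside $\overline B$ and $(\ddbar\widetilde v)^n=0$ on $B$.
\end{enumerate}
\end{theorem}

If closed positive $(1,1)$-currents on $X$ have locally bounded potentials on a nonempty Zariski open set $U$, their non-pluripolar product is their Bedford--Taylor product on $U$, extended by zero.

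\begin{theorem}[{\cite[Proposition~1.6 and Theorem~1.16]{BEGZ10}}]\label{Theorem:BEGZ}
For such currents $T_1,\ldots,T_n$, the mass $\int_UT_1\wedge\cdots\wedge T_n$ is finite. It does not decrease if each $T_j$ is replaced by a less singular closed positive current in the same class.
\end{theorem}

\subsection{Singular Hermitian metrics on line bundles}

Let $L$ be a pseudo-effective line bundle. Fix a smooth metric $h$ on $L$, with curvature form $\theta\in2\pi c_1(L)$. For $\varepsilon>0$, let
\[
T_\varepsilon=\theta+\varepsilon\omega+\ddbar\phi_\varepsilon
\]
be a positive current with minimal singularities in its class. By Demailly's regularization theorem (\cite{Dem92}, see also \cite[Theorem~3.2]{DP04}), there is a $(\theta+\varepsilon\omega)$-psh function $\rho_\varepsilon$ which is smooth outside a proper analytic subset $Z_\varepsilon$ and equals $-\infty$ on $Z_\varepsilon$. Since $\phi_\varepsilon\geq\rho_\varepsilon-O(1)$, the function $\phi_\varepsilon$ is locally bounded outside $Z_\varepsilon$.

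\begin{definition}
The numerical dimension $\nd(L)$ is the largest $k\leq n$ such that the class of the non-pluripolar product $\langle T_\varepsilon^k\rangle$ has a nonzero limit as $\varepsilon\to0$.
\end{definition}

This is the definition used in \cite{LMPQZ26}, the factor $2\pi$ being irrelevant. Positive currents whose masses tend to zero converge to zero. Hence, for $k=\nd(L)$, there is $c>0$ with
\begin{equation}\label{Formula:nd}
\int_X\langle T_\varepsilon^k\rangle\wedge\omega^{n-k}\geq c\quad\text{for all small }\varepsilon>0.
\end{equation}

The next lemma is the only integration by parts in the proof.

\begin{lemma}\label{Lemma:Stokes}
Let $U\subset X$ be open. Let $L|_U$ carry a metric whose local weights $\phi$ are locally bounded and quasi-psh, with curvature $\Theta=\ddbar\phi$. For $p<n$ and $u\in H^0(U,\Omega^p_X\otimes L^{-1})$, put $S=\image^{p^2}e^{\phi}u\wedge\overline u$. Let $R$ be a sum of Bedford--Taylor products of bidegree $(n-p-1,n-p-1)$ on $U$. Then every real $\chi\in C^\infty_c(U)$ satisfies
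\[
\int_U\chi^2\,S\wedge\Theta\wedge R\leq\int_U\image\partial\chi\wedge\dbar\chi\wedge S\wedge R.
\]
\end{lemma}

\begin{proof}
An exact current with compact support has integral zero, so it is enough to prove the local inequality
\begin{equation}\label{Formula:local}
\chi^2\,S\wedge\Theta\wedge R\leq\image\partial\chi\wedge\dbar\chi\wedge S\wedge R+\operatorname{Re}\bigl(-\image\dbar(\chi^2\,\partial(S\wedge R))\bigr).
\end{equation}
Suppose first that $\phi$ is smooth. Put $D'u=\partial u+\partial\phi\wedge u$, and write $Q(a)=\image^{(p+1)^2}e^\phi a\wedge\overline a$ for a $(p+1,0)$-form $a$. Since $u$ is holomorphic,
\[
\partial S=\image^{p^2}e^\phi D'u\wedge\overline u,\qquad \ddbar S=S\wedge\Theta+Q(D'u).
\]
Completing the square, we get
\[
\operatorname{Re}\bigl(-\image\dbar(\chi^2\partial S)\bigr)=\chi^2S\wedge\Theta+Q(\chi D'u+\partial\chi\wedge u)-\image\partial\chi\wedge\dbar\chi\wedge S.
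\]
This gives \eqref{Formula:local}, because $R$ is closed and $Q(a)\wedge R\geq0$.

In general, write locally $\phi=v+f$ with $v$ bounded psh and $f$ smooth, and let $v_r\downarrow v$ be the regularizations by convolution. The functions $e^{v_r}$ are psh and decrease to $e^v$. By Theorem~\ref{Theorem:BT}(1), the currents $S\wedge R$ and $S\wedge\Theta\wedge R$ formed with $v_r+f$ converge weakly to those formed with $\phi$. So \eqref{Formula:local} passes to the limit.
\end{proof}

\subsection{Monge--Amp\`ere measures on contact sets}

Where a psh function touches a smooth function from below, one can compute with the smooth one.

\begin{lemma}\label{Lemma:Contact}
On an open subset of $\CC^n$, let $v$ be a locally bounded psh function and let $w\geq v$ be smooth. Put $T=\ddbar v$, $\gamma=\ddbar w$ and $K=\{v=w\}$. Then $\gamma\geq0$ on $K$, and
\begin{enumerate}
\item $\one_KT^n\leq\one_K\gamma^n$;
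\item $\one_K\,\sigma\wedge\gamma^{n-p}\leq\one_K\,\sigma\wedge T^{n-p}$ if $\sigma=\image^{p^2}a\wedge\overline a$ for a smooth $(p,0)$-form $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
On small complex discs centred at a point of $K$, the function $w$ inherits the sub-mean value inequality from $v$. Thus $\gamma\geq0$ on $K$. Put $g=v-w\leq0$. The statements are local, so we may choose a K\"ahler form $\alpha\geq\gamma$ with constant coefficients. Then $g$ is $\alpha$-psh.

(1) The $\alpha$-psh functions $\max(g+\delta,0)$ decrease to $0$ as $\delta\downarrow0$, and they equal $g+\delta$ on $\{g+\delta>0\}\supset K$. By Theorem~\ref{Theorem:BT}(1) and (2), for $0\leq j<n$,
\[
\alpha\wedge T^j=\lim_{\delta\to0}\bigl(\alpha+\ddbar\max(g+\delta,0)\bigr)\wedge T^j\geq\one_K(\alpha+T-\gamma)\wedge T^j.
\]
Multiplication by the semi-positive form $\one_K\gamma^{n-j-1}$ gives
\[
\one_KT^{j+1}\wedge\gamma^{n-j-1}\leq\one_KT^j\wedge\gamma^{n-j}.
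\]
These $n$ inequalities together prove (1).

(2) Let $x\in K$ be a Lebesgue density point of $K$. The functions $g_r(z)=r^{-2}g(x+rz)$ are nonpositive and $\alpha$-psh, and they tend to $0$ in measure on bounded sets as $r\to0$. By the compactness of families of psh functions, they tend to $0$ in $L^1_{\mathrm{loc}}$. If $\zeta_r$ is the standard mollifier of radius $r$, it follows that
\[
\ddbar(g*\zeta_r)(x)=\ddbar(g_r*\zeta_1)(0)\longrightarrow0.
\]
So the semi-positive forms $\ddbar(v*\zeta_r)$ tend to $\gamma$ almost everywhere on $K$. The positive measures $\sigma\wedge(\ddbar(v*\zeta_r))^{n-p}$ converge weakly to $\sigma\wedge T^{n-p}$ by Theorem~\ref{Theorem:BT}(1). Fatou's lemma now gives $\one_K\,\sigma\wedge\gamma^{n-p}\leq\sigma\wedge T^{n-p}$, and we restrict this inequality to $K$.
\end{proof}

\section{Proof of the main result}\label{Section:Proof}

We keep the notation of Section~\ref{Section:Preliminaries}. The constants $A$, $C_1$ and $C_2$ below do not depend on $\varepsilon$.

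\begin{proof}[Proof of Theorem~\ref{Main Theorem}]
Let $p<n$ and let $u$ be a nonzero section of $\Omega^p_X(\log D)\otimes L^{-1}$. We must show that $k:=\nd(L)\leq p$. Put $q=n-p$.

\medskip
\noindent\textbf{Step 1: the envelope.}

The function
\[
\psi:=-\log|u|^2_{\omega_P,h^{-1}}\colon Y\longrightarrow(-\infty,+\infty]
\]
is continuous, and it is smooth where it is finite. A holomorphic section $u$ of a Hermitian vector bundle $E$ satisfies $\ddbar\log|u|^2\geq-\langle\image\Theta_Eu,u\rangle/|u|^2$ away from its zeros. Here $E=\Omega_Y^p\otimes L^{-1}$ has bounded curvature with respect to $\omega_P$. Hence there is $A>0$ with
\begin{equation}\label{Formula:obstacle}
\theta+3\omega+\ddbar\psi\leq A\omega_P\quad\text{on }\{\psi<+\infty\}.
\end{equation}

Fix $0<\varepsilon\leq1$. Put $\beta=3\varepsilon\omega$ and $U=Y\setminus Z_\varepsilon$, and let $\mathcal F$ be the family of $(\theta+\beta)$-psh functions on $X$ that are at most $\psi$ on $Y$. Choose $\tau>0$ with $\tau\ddbar\log|s|^2\geq-\varepsilon\omega$. By \eqref{Formula:growth}, the function
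\[
\varphi':=\phi_\varepsilon+\tau\log|s|^2-b
\]
belongs to $\mathcal F$ if the constant $b$ is large.

The members of $\mathcal F$ have a common upper bound on a small ball where $\psi$ is bounded. They therefore have one on $X$, since the $(\theta+\beta)$-psh functions with supremum $0$ are bounded in $L^1(X)$. The upper semicontinuous regularization $\varphi$ of $\sup\mathcal F$ is then $(\theta+\beta)$-psh, and $\varphi\leq\psi$ on $Y$ because $\psi$ is continuous. Thus $\varphi$ is the largest member of $\mathcal F$. Set
\[
T:=\theta+\beta+\ddbar\varphi\geq0.
\]
As $\varphi\geq\varphi'$, the function $\varphi$ is locally bounded on $U$, and Theorem~\ref{Theorem:BEGZ} gives
\begin{equation}\label{Formula:Step1}
\int_U(T_\varepsilon+\varepsilon\omega)^n\leq\int_U(\theta+\beta+\ddbar\varphi')^n\leq\int_UT^n.
\end{equation}

The metric $he^{-\varphi}$ on $L$ has curvature $T-\beta$. With respect to it and to $\omega_P$, the squared norm of $u$ is $e^{\varphi-\psi}\leq1$. Let $S$ be the $(p,p)$-form on $U$ attached to $u$ and $he^{-\varphi}$ as in Lemma~\ref{Lemma:Stokes}.

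\medskip
\noindent\textbf{Step 2: the estimate on the contact set.}

We claim that, with $C_1=A^p\,n!/q!$,
\begin{equation}\label{Formula:Step2}
T^n\leq C_1\,S\wedge T^q\quad\text{as measures on }U.
\end{equation}
Locally write $\theta+\beta=\ddbar f$, and put $v=f+\varphi$ and $w=f+\psi$. The contact set $K=\{x\in U:\varphi(x)=\psi(x)\}$ is closed in $U$.

Let $x\in U\setminus K$. By semicontinuity, there are a ball $W\subset U$ around $x$ and a constant $a$ with $v<a<w$ on $W$. Apply Theorem~\ref{Theorem:BT}(3) to a smaller ball $B\ni x$. The maximum principle gives $\widetilde v\leq a<w$. Hence $\widetilde v-f$, extended by $\varphi$ outside $W$, belongs to $\mathcal F$. The maximality of $\varphi$ forces $\widetilde v=v$, so $T^n=0$ on $B$. This shows that $T^n=\one_KT^n$.

Near $K$ the function $\psi$ is finite and smooth, so Lemma~\ref{Lemma:Contact} applies with $\gamma=\theta+\beta+\ddbar\psi$ and with the smooth form $\sigma=e^{\psi-\varphi}S$. At a point of $K$ we have $\sigma=S$, and $0\leq\gamma\leq A\omega_P$ by \eqref{Formula:obstacle}. Choose coordinates in which, at this point,
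\[
\omega_P=\sum_j\image\,dz_j\wedge d\overline z_j,\qquad\gamma=\sum_j\lambda_j\,\image\,dz_j\wedge d\overline z_j,\qquad0\leq\lambda_j\leq A.
\]
In a unit frame for $he^{-\varphi}$, write $u=\sum_{|I|=p}u_I\,dz_I$. Then $\sum|u_I|^2=1$, and so
\begin{equation}\label{Formula:pointwise}
\frac{\gamma^n}{\omega_P^n}=\sum_I|u_I|^2\prod_{j=1}^n\lambda_j\leq A^p\sum_I|u_I|^2\prod_{j\notin I}\lambda_j=C_1\frac{\sigma\wedge\gamma^q}{\omega_P^n}.
\end{equation}
By Lemma~\ref{Lemma:Contact},
\[
T^n=\one_KT^n\leq\one_K\gamma^n\leq C_1\one_K\,\sigma\wedge\gamma^q\leq C_1\one_K\,\sigma\wedge T^q\leq C_1\,S\wedge T^q,
\]
which is \eqref{Formula:Step2}.

\medskip
\noindent\textbf{Step 3: integration by parts.}

We next show that
\begin{equation}\label{Formula:Step3}
\int_US\wedge T^q\leq\int_US\wedge\beta^q\leq(3\varepsilon)^q\int_Y\omega_P^n.
\end{equation}
Since $u$ has norm at most $1$, we have $S\leq\omega_P^p$ as Hermitian forms on $p$-vectors. With $\omega\leq\omega_P$, this gives the second inequality.

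For the first we use the usual cut-off functions. Subtract a constant from $\rho_\varepsilon+\log|s|^2$ to obtain a function $\rho\leq-1$. It is $N\omega$-psh for some $N>0$, smooth on $U$, and equal to $-\infty$ on $X\setminus U$. The function $\eta=-\log(-\rho)$ has the same three properties, and
\[
\Gamma:=N\omega+\ddbar\eta=N\omega+\frac{\ddbar\rho}{-\rho}+\image\partial\eta\wedge\dbar\eta\geq\image\partial\eta\wedge\dbar\eta\quad\text{on }U.
\]
Take a smooth nondecreasing function $\chi$ on $\mathbb R$ with $\chi=0$ on $(-\infty,-3]$, $\chi=1$ on $[-1,+\infty)$ and $\chi'\leq1$. Then the functions $\chi_\nu=\chi(\eta/\nu)\in C_c^\infty(U)$ increase to $1$, and $\image\partial\chi_\nu\wedge\dbar\chi_\nu\leq\nu^{-2}\Gamma$.

Apply Lemma~\ref{Lemma:Stokes} with
\[
\Theta=T-\beta\quad\text{and}\quad R=\sum_{j=0}^{q-1}T^j\wedge\beta^{q-1-j},\quad\text{so that}\quad\Theta\wedge R=T^q-\beta^q.
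\]
We obtain
\[
\int_U\chi_\nu^2\,S\wedge T^q\leq\int_US\wedge\beta^q+\frac1{\nu^2}\int_U\Gamma\wedge\omega_P^p\wedge R.
\]
The last integral is finite by Theorem~\ref{Theorem:BEGZ}. Letting $\nu\to\infty$ with $\varepsilon$ fixed proves \eqref{Formula:Step3}.

\medskip
\noindent\textbf{Step 4: conclusion.}

By \eqref{Formula:Step1}, \eqref{Formula:Step2} and \eqref{Formula:Step3},
\begin{equation}\label{Formula:final}
\int_U(T_\varepsilon+\varepsilon\omega)^n\leq C_2\,\varepsilon^{n-p},\qquad C_2=3^qC_1\int_Y\omega_P^n.
\end{equation}
The left-hand side is at least $\varepsilon^{n-k}\int_UT_\varepsilon^k\wedge\omega^{n-k}$. By \eqref{Formula:nd}, it follows that $c\,\varepsilon^{n-k}\leq C_2\,\varepsilon^{n-p}$ for all small $\varepsilon>0$. Hence $k\leq p$.
\end{proof}

\begin{remark}
The assumption that the poles of $u$ are logarithmic enters only through \eqref{Formula:growth}, to ensure that $\varphi'\in\mathcal F$. Theorems~\ref{Theorem:BS} and~\ref{Theorem:Boucksom} were not used. For $D=0$ one has $\omega_P=2\omega$, and the argument proves Theorem~\ref{Theorem:Boucksom} without the Calabi--Yau theorem.
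\end{remark}

\section{Applications}\label{Section:Applications}

For the consequences of Theorem~\ref{Main Theorem} concerning multiplier ideals, foliations and second Chern classes, we refer to \cite{LMPQZ26}. Here we only note the rate of decay that the proof provides. A bound of the same order for the volume of an auxiliary K\"ahler class occurs in the last step of the proof in that paper.

\begin{proposition}\label{Proposition:rate}
Let $X$, $D$ and $L$ be as in Theorem~\ref{Main Theorem}, and suppose that there is a nonzero morphism $L\to\Omega^p_X(\log D)$ for some $p<n$. Then there is $C>0$ such that
\[
\int_X\langle T_\varepsilon^m\rangle\wedge\omega^{n-m}\leq C\varepsilon^{m-p}\quad\text{for }p\leq m\leq n\text{ and }0<\varepsilon\leq1.
\]
In particular, the class $c_1(L)+\varepsilon\{\omega\}$ has volume $O(\varepsilon^{n-p})$ as $\varepsilon\to0$.
\end{proposition}

\begin{proof}
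Expand the left-hand side of \eqref{Formula:final} by the binomial formula. All the terms are nonnegative.
\end{proof}

\begin{example}
Let $(M,\Delta)$ be a simple normal crossing pair of dimension $p$ with $K_M+\Delta$ ample, and let $F$ be a compact K\"ahler manifold of dimension $n-p$. Take $X=M\times F$, $D=\Delta\times F$ and $L=\operatorname{pr}_M^*(K_M+\Delta)\subset\Omega_X^p(\log D)$. We may choose $\theta$ to be the pullback of a K\"ahler form on $M$, and $T_\varepsilon=\theta+\varepsilon\omega$. For $m\geq p$,
\[
\int_XT_\varepsilon^m\wedge\omega^{n-m}\geq\varepsilon^{m-p}\int_X\theta^p\wedge\omega^{n-p}>0.
\]
So the exponents in Proposition~\ref{Proposition:rate} cannot be improved.
\end{example}

\end{document}
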